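# The spin-½ kagomé-staircase lattice: proofs of ferrimagnetic and antiferromagnetic ordering

Claude

*Autonomous unpublished manuscript*

**Abstract**

Magnetic long-range order is proved for the frustrated spin-½ Heisenberg antiferromagnet on the kagomé-staircase lattice of β-Cu₃V₂O₈, when the exchange $J_1$ within the Cu trimers is strong compared with the other two exchanges, $J_2$ and $J_3$. The ground state is a ferrimagnet with exactly one third of the saturation moment up to the boundary $J_3=J_2/2+11J_2^2/(192J_1)+O(J_2^3/J_1^2)$, and the moment collapses beyond it. Near this boundary, an easy-axis anisotropy of relative size $O(J_2/J_1)$ produces antiferromagnetic order at positive temperature in a single layer. The results hold to all orders in the couplings and uniformly in the size of the system.

## 1. Introduction

Antiferromagnetic exchange on corner-sharing triangles opposes magnetic order, most strongly for spin ½. Rogado et al. [1] found that β-Cu₃V₂O₈ nevertheless orders near 29 K. Its Cu ions form a buckled kagomé net built from plaquettes of three edge-shared CuO₄ squares. They attributed the ordering to the unequal exchanges, and left the effect of this inequality to future study.

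The corresponding model of linear trimers, with three nearest-neighbour exchanges, was studied by Harris and Yildirim [2]. At first order in the intertrimer exchange they found an effective square-lattice magnet whose coupling changes sign at $J_3=J_2/2$. Coupled trimers also describe volborthite [3]. For $J_1=J_2$, exact diagonalization and coupled-cluster calculations indicate ferrimagnetism at weak frustration [4,5]. None of these calculations proves order in the infinite system.

The standard rigorous tools do not apply. The Lieb–Mattis theorem [6] requires a sign structure that any $J_3>0$ destroys. Infrared bounds [7] require reflection positivity, which is not available here. The recent proofs of Néel order for the square lattice [8] and for the strongly coupled Hubbard model [9] concern unfrustrated lattices. I know of no earlier proof of long-range order in the frustrated kagomé-staircase model.

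This paper proves ferrimagnetic order at full spin-rotation symmetry, locates its boundary through second order, and proves an antiferromagnetic transition in the presence of weak anisotropy. The work is theoretical and does not determine the exchanges of the compound.

## 2. Model and methods

The trimers occupy the square torus $\Lambda=(\mathbb Z/L\mathbb Z)^2$, with $L\ge6$ even and $N=L^2$. Trimer $x$ has a middle spin $\mathbf m_x$ (Cu1) and end spins $\mathbf u_x,\mathbf d_x$ (Cu2). Let $a(x)=e_1$ on even sites and $a(x)=e_2$ on odd sites. The Hamiltonian is

$$H=J_1\sum_x\mathbf m_x\cdot(\mathbf u_x+\mathbf d_x)+V,$$

$$V=\sum_x\big[(J_3\mathbf u_x+J_2\mathbf m_x)\cdot\mathbf d_{x+a(x)}+(J_3\mathbf d_x+J_2\mathbf m_x)\cdot\mathbf u_{x-a(x)}\big].\tag{1}$$

This is the model of [2]. The bonds form a kagomé net, each triangle has one bond of each kind, and the $J_3$ bonds form the Cu2 spines. All exchanges are positive, so every triangle is frustrated. Set $J_1=k_B=1$ and define

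$$\varepsilon=\max(J_2,J_3),\qquad J_*=\frac{4J_3-2J_2}{9}-\frac{11J_2^2}{432},\qquad K=\frac{J_2^2}{18},\qquad \theta=\varepsilon|J_*|+\varepsilon^3 .$$

Constants $C$ are independent of $L$ and of the couplings. "Invariant" means commuting with global spin rotations.

The operator $h_x=\mathbf m_x\cdot(\mathbf u_x+\mathbf d_x)+1$ has a doublet at energy 0, a doublet at 1 and a quartet at 3/2. The following notation is used throughout.

- $P_x$ projects on the ground doublet, whose spin is $\boldsymbol\tau_x$. Also $Q_x=1-P_x$ and $P_X=\prod_{x\in X}P_x$.
- $H_0=\sum h_x$ and $N_Q=\sum Q_x$, so that $N_Q\le H_0$.
- $b_{xy}=P_xP_y/4-\boldsymbol\tau_x\cdot\boldsymbol\tau_y$ projects on the singlet of two ground doublets.
- $\Pi_X$ projects on the multiplet of spin $|X|/2$ formed by the ground doublets in $X$, and $\Omega$ is the state with all ground doublets up.
- $F=N_Q+\sum_{\langle xy\rangle}b_{xy}$, and $F_X$ is the sum of its terms inside $X$.

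For connected $X$,

$$1-\Pi_X\le4|X|^2F_X.\tag{2}$$

To see this, let $n=|X|$. First, $1-P_X\le\sum_{x\in X}Q_x$. On the range of $P_X$, the sum of $b_{xy}$ over all pairs equals $\frac12[\frac n2(\frac n2+1)-S(S+1)]$, which is at least $n/2$ when $S<n/2$. Also $b_{xy}=(1-t_{xy})^2/4$, where $t_{xy}$ swaps two doublets. Write this swap as a product of adjacent swaps along a path, using each at most twice. The triangle and Cauchy–Schwarz inequalities then give $b_{xy}\le4n\sum_{\rm path}b$, and (2) follows. The argument works on any connected graph.

The *size* of an operator $\sum_X\Phi_X$, with each $\Phi_X$ supported on a connected set $X$, is $\max_x\sum_{X\ni x}e^{40|X|}\|\Phi_X\|$. The first tool is a local Schrieffer–Wolff rotation, as developed in [10].

**Lemma 1.** *For small $\varepsilon$ there is an invariant anti-Hermitian $G$ of size $O(\varepsilon)$ such that*

$$e^GHe^{-G}={\rm const}+H_1+R .$$

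*Here $R$ has invariant terms and size $O(\varepsilon^3)$. The operator $H_1$ is invariant and of finite range, $H_1\Omega=0$, and*

$$\pm(H_1-H_0-H_{\rm eff})\le C\varepsilon N_Q+C\theta F,\tag{3}$$

$$H_{\rm eff}=-J_*\sum_{\langle xy\rangle}b_{xy}+K\sum_xb_{x-a(x),\,x+a(x)}.$$

The last sum joins even sites into ferromagnetic chains along $e_2$, and odd sites into ferromagnetic chains along $e_1$.

*Proof.* For a local operator $A$, put $A(t)=e^{itH_0}Ae^{-itH_0}$ and

$$\bar A=\frac1{4\pi}\int_0^{4\pi}A(t)\,dt,\qquad I(A)=\frac i{4\pi}\int_0^{4\pi}t\,(A(t)-\bar A)\,dt .$$

Both maps preserve support and invariance. Since $2H_0$ has integer spectrum, $[H_0,\bar A]=0$ and $[H_0,I(A)]=A-\bar A$. Take $V_2=\frac12[I(V),V+\bar V]$ and $G=I(V)+I(V_2)$.

Through second order, the commutator series for $e^GHe^{-G}$ is a constant plus $H_0+\bar V+\bar V_2$. The terms of $G$ occupy at most three trimers. An $n$-fold commutator with a term of $H$ therefore consists of pieces on at most $2n+2$ trimers, with total norm at most $(C\varepsilon)^nn!$. The series converges in size, and its remainder $R$ is $O(\varepsilon^3)$.

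Each term of $\bar V+\bar V_2$ commutes with $P_X$ on its support $X$. Its block on the range of $1-P_X$ lies between $\pm C\varepsilon\sum_{x\in X}Q_x$. Its other block is a real invariant operator on at most three doublets, and so is a combination of a constant and pair exchanges. Removing spectator factors $P_x$ from these changes only terms of the first kind. Thus, up to a constant and terms bounded by $C\varepsilon N_Q$, we have

$$\bar V+\bar V_2=-\sum_{|x-y|\le2}j_{xy}b_{xy}.$$

The $j_{xy}$ are the exchange constants of $P_\Lambda VP_\Lambda-P_\Lambda V(1-P_\Lambda)H_0^{-1}VP_\Lambda$.

To compute them, write

$$\mathbf mP=-\tfrac13\boldsymbol\tau+\mathbf q,\qquad \mathbf uP=\tfrac23\boldsymbol\tau-\tfrac12\mathbf q+\mathbf p,\qquad \mathbf dP=\tfrac23\boldsymbol\tau-\tfrac12\mathbf q-\mathbf p,$$

where $\mathbf q$ maps into the quartet and $\mathbf p$ into the excited doublet. The first-order exchange is $(4J_3-2J_2)/9$, as in [2]. Applying $S^\alpha S^\beta=\frac14\delta_{\alpha\beta}+\frac i2e_{\alpha\beta\gamma}S^\gamma$ to $\mathbf m$ and then to $\mathbf u$ gives

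$$q^{\alpha\dagger}q^\beta=\tfrac29\delta_{\alpha\beta}P-\tfrac29\,ie_{\alpha\beta\gamma}\tau^\gamma,\qquad p^{\alpha\dagger}p^\beta=\tfrac1{12}\delta_{\alpha\beta}P+\tfrac16\,ie_{\alpha\beta\gamma}\tau^\gamma.\tag{4}$$

Suppose first that $J_3=J_2/2=k$. Then $(J_3\mathbf u+J_2\mathbf m)P=k(\frac32\mathbf q+\mathbf p)$ and $(J_3\mathbf d+J_2\mathbf m)P=k(\frac32\mathbf q-\mathbf p)$.

Trimer $x$ alone is excited by $k(\mathbf q_x\cdot\mathbf A+\frac23\mathbf p_x\cdot\mathbf B)$, where $\mathbf A=\boldsymbol\tau_++\boldsymbol\tau_-$, $\mathbf B=\boldsymbol\tau_+-\boldsymbol\tau_-$, and $\pm$ denotes $x\pm a(x)$. Since $\mathbf A\times\mathbf A=\mathbf B\times\mathbf B=i\mathbf A$, this process contributes

$$-k^2\left[\tfrac4{27}(\mathbf A^2+\mathbf A\cdot\boldsymbol\tau_x)+\tfrac1{27}(\mathbf B^2-2\mathbf A\cdot\boldsymbol\tau_x)\right]={\rm const}-k^2\left[\tfrac29\boldsymbol\tau_+\cdot\boldsymbol\tau_-+\tfrac2{27}\mathbf A\cdot\boldsymbol\tau_x\right].$$

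Both trimers of a bond can be excited in the channels $qq,qp,pq,pp$. The squared amplitudes are $k^2(\frac9{16},\frac94,\frac14,1)$ and the energies are $3,\frac52,\frac52,2$. Each channel adds to the exchange twice its squared amplitude, divided by its energy and multiplied by the two coefficients of $ie_{\alpha\beta\gamma}\tau^\gamma$ in (4). The total is

$$2k^2\left(\tfrac1{108}-\tfrac1{30}-\tfrac1{270}+\tfrac1{72}\right)=-\tfrac{k^2}{36}.$$

The nearest-neighbour exchange is therefore $-k^2(\frac2{27}+\frac1{36})=-11J_2^2/432$, and the chain exchange is $-2k^2/9=-K$.

For general $J_3$, the second-order coefficients change by $O(\varepsilon|J_3-J_2/2|)=O(\theta)$. By (2), the resulting error lies between $\pm C\theta F$. ∎

The second tool turns a bound on norms into a bound relative to $F$. Let $\mathbb E_{x,r}$ be the normalized partial trace outside the ball $B_r(x)$.

**Lemma 2.** *Let $A_x$, $x\in\Lambda$, be Hermitian and invariant. Suppose that $A_x\Omega=0$, $\|A_x\|\le\eta$ and $\|A_x-\mathbb E_{x,r}A_x\|\le\eta(1+r)^{-8}$ for all $r\ge0$. Then $\pm\sum_xA_x\le C\eta F$.*

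*Proof.* Fix $x$, and write $A_r=\mathbb E_{x,r}A_x$ and $\Pi_r=\Pi_{B_r(x)}$. The operator $A_r$ is invariant, and the multiplet in the ball is irreducible. Schur's lemma applied to $\Pi_rA_r^2\Pi_r$ gives

$$\|A_r\Pi_r\|=\|A_r\Omega\|\le\eta(1+r)^{-8}.$$

Hence $\tilde A_r=(1-\Pi_r)A_r(1-\Pi_r)$ is within $3\eta(1+r)^{-8}$ of $A_x$, and equals $A_x$ once the ball fills $\Lambda$.

Put $\tilde A_{-1}=0$. Because $\Pi_r\le\Pi_{r-1}$, the difference $\tilde A_r-\tilde A_{r-1}$ annihilates the range of $\Pi_r$. Therefore

$$\pm(\tilde A_r-\tilde A_{r-1})\le C\eta(1+r)^{-8}(1-\Pi_r).$$

By (2), $\sum_x(1-\Pi_{B_r(x)})\le C(1+r)^6F$. Summing over $x$ and $r$ proves the lemma. ∎

The last tool is the Lieb–Robinson bound, in the form given in [11]. Let $f(r)=e^{-\mu r}(1+r)^{-p}$, with $\mu\ge0$ and $p\ge3$. Suppose that an interaction, possibly time dependent, satisfies $\sum_{X\ni y,z}\|\Phi_X\|\le Mf(|y-z|)$ for all $y,z$. Its Heisenberg evolution then obeys

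$$\|[\alpha_t(A),B]\|\le C_p\|A\|\|B\|e^{C_pM|t|}\sum_{y\in{\rm supp}A,\ z\in{\rm supp}B}f(|y-z|).\tag{5}$$

## 3. Results and discussion

Let $\lambda_i=2/3$ for an end spin and $\lambda_i=-1/3$ for a middle spin. The first result concerns the fully isotropic model.

**Theorem 1 (ferrimagnetic order).** *There are $\varepsilon_0,C_0>0$ such that the following hold for every $L$ whenever $\varepsilon\le\varepsilon_0$ and $J_*\le-C_0\varepsilon^3$.*

1. *The ground states form a single multiplet of total spin $N/2$, one third of saturation.*
2. *In every ground state, spins in different trimers satisfy $|\langle\mathbf S_i\cdot\mathbf S_j\rangle-\lambda_i\lambda_j/4|\le C\varepsilon$, at any distance.*
3. *The ground state of $H-hS^z_{\rm tot}$ has $S^z_{\rm tot}=N/2$ for all $0<h<3/2-C\varepsilon$.*

The proof uses quasi-adiabatic continuation [12] and the continuity argument developed for gapped phases [13]. The present phase has gapless spin waves. The argument still works because there is a gap within the sector $S^z_{\rm tot}=N/2$, and Lemma 2 extends control from that sector to the whole Hilbert space.

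*Proof.* Put $H(s)=H_1+sR$ for $0\le s\le1$. By (3),

$$H_1\ge(1-C\varepsilon)H_0+(|J_*|-C\theta)F.\tag{6}$$

Choose $\varepsilon_0$ small and $C_0$ large, so that the multiples of $\theta$ occurring here and below total at most $|J_*|/2$. In the sector $S^z_{\rm tot}=N/2$, the only state without excited trimers is $\Omega$. Thus $H(0)$ has a simple lowest level in this sector, with gap at least 1/2.

Suppose that the sector gap is at least 1/4 for $0\le s\le s_0$. Fix a real even Schwartz function $\varphi$ of integral 1 whose Fourier transform vanishes outside $(-\frac14,\frac14)$. Let $\chi$ be the odd function with $\chi(t)=\int_t^\infty\varphi$ for $t>0$. Write $R=\sum_xR_x$ with $R_x=\sum_{X\ni x}R_X/|X|$. With $\alpha_t$ the evolution under $H(s)$, define

$$\hat R_x=\int\varphi(t)\,\alpha_t(R_x)\,dt,\qquad \mathcal G_x=\int\chi(t)\,\alpha_t(R_x)\,dt,\qquad\mathcal G=\sum_x\mathcal G_x .$$

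These operators are Hermitian and invariant. Integration by parts gives $R+i[H(s),\mathcal G]=\sum_x\hat R_x$. If $U'=i\mathcal GU$ and $U(0)=1$, it follows that

$$\frac d{ds}\,U^\dagger H(s)U=\sum_xA_x(s),\qquad A_x=U^\dagger\hat R_xU.\tag{7}$$

The filter $\varphi$ removes every matrix element of $R_x$ between the lowest state of the sector and its other states. The right side of (7) therefore has no such elements either. By first-order perturbation theory, the lowest state of $U^\dagger H(s)U$ in the sector does not change with $s$. It remains $\Omega$, and $\Omega$ is an eigenvector of each $A_x(s)$.

Next we check locality. The map $\mathbb E_{x,r}$ is an average over unitaries outside the ball, so (5) with $\mu=1$ gives

$$\|(1-\mathbb E_{x,r})\alpha_t(R_x)\|\le C\varepsilon^3e^{C|t|-r/2}.$$

Use this for $|t|\le r/(4C)$, and the rapid decay of $\varphi$ and $\chi$ at later times. Then $\hat R_x$ and $\mathcal G_x$ have norm $O(\varepsilon^3)$ and tails outside $B_r(x)$ of at most $C_p\varepsilon^3(1+r)^{-p}$, for every $p$.

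Telescoping each $\mathcal G_x$ in $r$ writes $\mathcal G$ as an interaction to which (5) applies with $\mu=0$ and any $p$. Apply that bound to $\mathbb E_{x,\lfloor r/2\rfloor}\hat R_x$ for a time $s\le1$. It shows that $A_x$ also has tails of at most $C_p\varepsilon^3(1+r)^{-p}$.

Lemma 2 now applies, with $\eta=C\varepsilon^3$, to $A_x-\langle\Omega,A_x\Omega\rangle$. Integrating (7) and using (6), we find for $s\le s_0$

$$U^\dagger H(s)U-E(s)\ge(1-C\varepsilon)H_0+\tfrac12|J_*|F,\tag{8}$$

where $E(s)$ is a number and the left side annihilates $\Omega$. The sector gap at $s_0$ is thus at least 1/2. Eigenvalues are continuous in $s$, so the gap cannot first fall to 1/4 anywhere in $[0,1]$. Hence (8) holds at $s=1$.

By (2), the kernel of $F$ is the multiplet of $\Omega$. The unitaries $U$ and $e^G$ are invariant, so (8) proves statement 1.

In that multiplet, $\langle\mathbf S_i\cdot\mathbf S_j\rangle=\lambda_i\lambda_j/4$. Each unitary changes a single-spin operator by $O(\varepsilon)$ in norm, which proves statement 2.

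Statement 3 follows from (8) and $H_0\ge\frac32(S^z_{\rm tot}-N/2)$. ∎

The ferrimagnet is robust. Any further invariant interaction of fixed range, sufficiently weak compared with $|J_*|$, can be absorbed into $R$. The total spin therefore also survives weak bond disorder and weak further-neighbour exchange.

The next result shows that $J_*=0$ is the true boundary, up to third-order terms.

**Theorem 2 (collapse of the moment).** *Let $\varepsilon$ be small and $J_*\ge C_0\varepsilon^3$, and put $\vartheta=\varepsilon+\varepsilon^3/J_*$. The total spin $S$ of any ground-state multiplet satisfies*

$$S/N\le\tfrac14+C\vartheta .$$

*If also $\nu=J_*/\varepsilon^2\le1$, then for all sufficiently large $L$*

$$(S/N)^2\le C(\vartheta+\nu^{1/6}).$$

*Proof.* Let $\omega$ be a ground state of $H_1+R$ with $S^z_{\rm tot}=S$. The Néel product of doublets has $\langle H_{\rm eff}\rangle=-J_*N$. Using it as a trial state in (3) gives

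$$\tfrac12\omega(N_Q)+K\,\omega\Big(\sum_{\rm chains}b\Big)-J_*\,\omega\Big(\sum_{\langle xy\rangle}b\Big)\le-J_*N(1-C\vartheta).$$

Since $\sum_{\langle xy\rangle}b\le2N$, it follows that

$$\omega\Big(\sum_{\langle xy\rangle}b\Big)\ge(1-C\vartheta)N,\qquad\omega(N_Q)+K\,\omega\Big(\sum_{\rm chains}b\Big)\le CJ_*N.\tag{9}$$

On a square of four ground doublets with total spin $s$, the four bonds obey $\sum b\le3-s(s+1)/2\le4-2s$. Allowing for excited trimers, every square satisfies $\sum b+2S^z\le4+12\sum Q_x$. Summing over squares gives

$$S^z_{\rm tot}\le\tfrac N2-\tfrac14\sum_{\langle xy\rangle}b+6N_Q .$$

With (9), this proves the first bound.

For the second bound, $\nu\le1$ implies $J_2=\varepsilon$. The densities of excited trimers and of chain singlets are then $O(\nu)$. Consider a $2n\times2n$ block. It contains $4n$ chain segments of $n$ sites each. Let $\Pi$ project on the states in which each segment consists of ground doublets and has spin $n/2$. By (2) applied to the segments, the average of $\omega(1-\Pi)$ over block positions is at most $Cn^4\nu$.

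Between two factors $\Pi$, each $\boldsymbol\tau_x$ may be replaced by the spin of its segment divided by $n$. Each vertical segment is joined to each horizontal segment by exactly two bonds, with $O(n)$ exceptions at the edge. Let $\mathbf S_e,\mathbf S_o$ be the sublattice spins of the block, and let $M=S^z_{\rm block}/4n^2$. Both sublattice spins are at most $n^2$, so on the range of $\Pi$

$$\frac1{4n^2}\,\Pi\sum_{\langle xy\rangle\subset{\rm block}}\boldsymbol\tau_x\cdot\boldsymbol\tau_y\,\Pi\ \ge\ \frac{\mathbf S_e\cdot\mathbf S_o}{2n^4}-\frac Cn\ \ge\ 4M^2-\frac12-\frac Cn .$$

Removing the projections changes the averaged expectations by at most $Cn^2\sqrt\nu$. By (9), the averaged expectation of the left side without projections is at most $-\frac12+C\vartheta+C/n$. The average of $\omega(M)$ is $S/N$, so

$$(S/N)^2\le C(\vartheta+1/n+n^2\sqrt\nu).$$

Take $n=\lceil\nu^{-1/6}\rceil$. ∎

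Restoring $J_1$, Theorems 1 and 2 place the boundary of the ferrimagnet at

$$J_3=\frac{J_2}2+\frac{11}{192}\frac{J_2^2}{J_1}+O\!\left(\frac{J_2^3}{J_1^2}\right).\tag{10}$$

The first-order boundary of [2] thus lies strictly inside the ferrimagnetic phase. The collapse is abrupt. At $J_*=-\varepsilon^{5/2}$ the moment is exactly one third of saturation, whereas at $J_*=+\varepsilon^{5/2}$ it is a fraction that vanishes as $\varepsilon\to0$.

An isotropic layer cannot order at positive temperature [14], so a thermal transition in one layer requires spin anisotropy. Add an easy-axis term on the spine bonds:

$$H_\Delta=H+\Delta\sum_x\sum_{i=1,2}u^z_x\,d^z_{x+e_i}.$$

Near (10), frustration cancels the isotropic coupling between trimers but leaves this term intact.

**Theorem 3 (antiferromagnetic order at positive temperature).** *There is $c_0>0$ with the following property. Suppose that*

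$$0<\Delta\le\varepsilon,\qquad\varepsilon^2+|2J_3-J_2|\le c_0\Delta,\qquad0<T\le c_0\Delta .$$

*Then, for every $L$ and all spins $i,j$ in different trimers $x,y$, the Gibbs state of $H_\Delta$ satisfies*

$$\left|\langle S_i^zS_j^z\rangle-(-1)^{x+y}\frac{\lambda_i\lambda_j}4\right|\le\frac1{100}.$$

*Here $(-1)^{x+y}$ is $+1$ for trimers on the same sublattice and $-1$ otherwise.*

Since $|\lambda_i\lambda_j|/4\ge1/36$, this is long-range order on every Cu site. Correlations decay at high temperature, so a phase transition occurs at some $T_N\ge c_0\Delta$. The relative anisotropy $\Delta/J_3$ can be as small as a constant times $J_2/J_1$.

Low-temperature contour expansions [10,15] are the established approach to problems of this type. The proof below is a direct Peierls argument. Its exponential tilt follows an idea used in [9], and a related quantum Peierls condition appears in [16].

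*Proof.* The hypotheses imply $\varepsilon\le c_0$. Include the $\Delta$ term in $V$, and perform only the first rotation of Lemma 1, with $G=I(V)$. Let $S_x^z$ be the total $z$ spin of trimer $x$, which is never zero. Define

$$\sigma_x=(-1)^x\,{\rm sign}\,S^z_x,\qquad w_{xy}=\tfrac12(1-\sigma_x\sigma_y).$$

A bond with $w_{xy}=1$ is a *wall*. Up to a constant, the rotated Hamiltonian is

$$H'=H_0+g\sum_{\langle xy\rangle}w_{xy}+\sum_{\langle xy\rangle}D_{xy}+Y,\qquad g=\frac{2\Delta}9 .$$

Here $D_{xy}$ has norm $O(\varepsilon)$ and acts only within the range of $1-P_xP_y$. The operator $Y$ contains the remainder and the first-order isotropic exchange, and has size $\eta\le Cc_0\Delta$. Every term is symmetric under a global $\pi$ rotation about the spin $x$ axis.

Let $\rho$ be the Gibbs state of $H'$. Let $\gamma$ be the set of $\ell$ bonds on the boundary of some $Z\subset\Lambda$, and let $\Gamma$ be the set of their endpoints. Put

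$$W=\sum_\gamma w_{xy},\qquad B=e^{9W},\qquad z={\rm Tr}\,\rho B^2\ge1,\qquad\rho_B=B\rho B/z .$$

Define also

$$p_x=e^{-{\rm dist}(x,\Gamma)},\qquad\bar n=\sum_xp_x\,\rho_B(Q_x),\qquad s=T\,{\rm Tr}\,\rho_B(\log\rho_B-\log\rho).$$

Then $\sum p_x\le C\ell$, and $s$ is the free energy of $\rho_B$ in excess of the minimum. We derive three inequalities for $s$.

*The cost of the tilt.* The state $\rho'=\rho^{1/2}B^2\rho^{1/2}/z$ has the same spectrum as $\rho_B$, and $\rho'\le e^{18\ell}\rho$. Operator monotonicity of the logarithm gives

$$s\le18\ell T+{\rm Tr}\,(\rho_B-\rho')H'=18\ell T+\rho_B\!\left(H'-\tfrac12BH'B^{-1}-\tfrac12B^{-1}H'B\right).$$

Only terms of $D$ and $Y$ that meet $\Gamma$ contribute. Conjugation by $B$ increases the norm of a term on $X$ by a factor of at most $e^{36|X|}$, and it commutes with each $Q_x$. Hence

$$s\le C(T+\eta)\ell+C\varepsilon\bar n.\tag{11}$$

*Removing excited trimers.* Independently at each $x$, with probability $p_x$, apply the following channel to $\rho_B$. It keeps the ground doublet and sends each excited $S^z_x$ eigenstate to the ground-doublet state with the same sign of $S_x^z$.

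This leaves the walls unchanged and lowers $H_0$ by at least $\bar n$. It changes $Y$ by at most $C\eta\ell$. It changes $\sum D_{xy}$ by at most $C\varepsilon\bar n$, because neighbouring $p_x$ are comparable. By concavity and the Araki–Lieb inequality, the entropy falls by at most $2\log8\sum p_x$. The free energy cannot fall below its minimum, so

$$(1-C\varepsilon)\bar n\le s+C(T+\eta)\ell.\tag{12}$$

*Reversing the spins in $Z$.* Apply instead to $\rho_B$ the $\pi$ rotation restricted to $Z$. This preserves the entropy and replaces $W$ by $\ell-W$. The only other terms affected are those of $D$ and $Y$ that cross $\gamma$. Therefore

$$g\,(2\rho_B(W)-\ell)\le s+C\varepsilon\bar n+C\eta\ell.\tag{13}$$

Equations (11) and (12) bound both $s$ and $\bar n$ by $C(T+\eta)\ell$. For small $c_0$, (13) then gives $\rho_B(W)\le2\ell/3$.

The function $t\mapsto\log{\rm Tr}\,\rho e^{tW}$ is convex, vanishes at 0, and has slope $\rho_B(W)$ at $t=18$. Thus $z\le e^{12\ell}$. The probability in $\rho$ that all of $\gamma$ consists of walls is at most

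$$e^{-18\ell}z\le e^{-6\ell}.$$

If $\sigma_x\ne\sigma_y$, then $x$ and $y$ are separated by an all-wall boundary of a set $Z$ such that both $Z$ and its complement are connected. On the dual torus, such a boundary is either one closed trail or at most three noncontractible closed trails. If $\ell<L$, it is one trail passing within distance $\ell$ of $x$ or $y$. If $\ell\ge L$, then $N\le\ell^2$. In either case there are at most $3\ell^84^\ell$ choices, and so

$${\rm Prob}(\sigma_x\ne\sigma_y)\le\sum_{\ell\ge4}3\ell^8(4e^{-6})^\ell<0.003 .$$

Finally, repeat the derivation of (12) with $B=1$ and $\Gamma=\{x\}$. Now $s=0$, and we obtain $\rho(Q_x)\le C\varepsilon$. On the ground doublet, $S_i^z$ projects to $\lambda_i(-1)^x\sigma_x/2$. Inserting the projections costs $O(\sqrt\varepsilon)$, and undoing the rotation costs $O(\varepsilon)$. The total error is at most $0.001+O(\sqrt\varepsilon)$, which is below $1/100$ for small $c_0$. ∎

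In both ordered phases, the two Cu2 moments of a trimer are parallel, the Cu1 moment opposes them, and their magnitudes are close to 2:1:2. This pattern was obtained at leading order in [2]. The theorems show that it survives all higher-order fluctuations.

For β-Cu₃V₂O₈, a one-third moment was not reported [1]. If the compound lies in the strong-trimer regime, its layers must either lie beyond the boundary (10) or be ferrimagnetic and stacked with opposite moments. Diffraction would distinguish these cases, since only in the first do neighbouring trimers within a layer point oppositely.

## 4. Summary and conclusion

Unequal exchange is sufficient to order a frustrated spin-½ kagomé-staircase layer. For strong trimers, the isotropic model has an exactly quantized ferrimagnetic moment up to the boundary (10), and loses it abruptly there. Near that boundary, frustration makes a weak spin anisotropy the dominant coupling between trimers, and the layer orders antiferromagnetically at positive temperature.

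The constants in the proofs are far from optimal, so the theorems do not predict the measured 29 K or establish that the compound lies within their range. Néel long-range order at exactly zero anisotropy is not proved here, and neither is order at $J_1=J_2$.
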